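\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uinc}{u^{\rm in}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{An Elementary Proof of the Homogenization Rate for Scattering by Periodic High-Contrast Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a time-harmonic wave scattered by high-contrast resonators that fill a bounded Lipschitz domain with period $\eps$. Du, Fu and Jing proved that the wave differs from its effective approximation by $O(\eps^{1/2})$, in $L^2$ and, after adding a corrector, in $H^1$ outside the resonators. We give a short variational proof of their theorem. The resonators are eliminated cell by cell, the boundary layer is controlled by comparing the effective solution with its translates, and uniform stability follows by duality. Layer potentials, periodic unfolding and meromorphic continuation of resolvents are not needed.

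\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35J05, 35J70, 35P25
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A composite whose small constituents resonate can respond to a wave quite differently from any of its ingredients. This principle underlies the design of metamaterials, beginning with the artificial magnetism of Pendry \emph{et al.} \cite{Pendry}. One way to obtain a resonance far below the wavelength is high contrast: an inclusion of size $\eps$, in which waves travel at speed $\eps$, has natural frequencies of order one. An array of such inclusions acts as a homogeneous medium with a frequency-dependent coefficient, which is negative in certain bands \cite{Zhikov,BF}.

The basic scalar model is the Helmholtz equation
\[
(\nabla\cdot A_\eps\nabla+k^2)u_\eps=0\qquad\text{in }\R^d,
\]
where $A_\eps=\eps^2$ in an $\eps$-periodic family of inclusions inside a bounded Lipschitz domain $\Omega$, and $A_\eps=1$ elsewhere. An error estimate for this model must overcome three obstacles. Ellipticity degenerates as $\eps\to0$, the effective solution need not be in $H^2(\Omega)$, and the problem is not coercive.

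Du, Fu and Jing \cite[Theorem 2.1]{DFJ} overcame all three and obtained the rate $\eps^{1/2}$. Their proof starts from a twelve-term identity for the two-scale expansion. The boundary layer is estimated with layer potentials, using non-tangential maximal functions and the invertibility theorem of Escauriaza and Seo \cite{ES}. The uniform resolvent bound comes from two meromorphic parametrices, periodic unfolding, and a resonance theory for the effective operator.

The purpose of this paper is to prove the same theorem by energy estimates. There are three steps.
\begin{enumerate}
\item Inside each resonator the wave is determined by its boundary values. One estimate in the unit cell therefore replaces the resonators by holes and a constant zeroth-order coefficient. This is done before any expansion is made.
\item The effective matrix in $\Omega$ is strictly smaller than the identity. Hence translating the effective solution into $\Omega$ gives an identity with two nonnegative terms. One controls differences of the gradient, and the other controls the energy in the boundary layer.
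\item The resulting corrector estimate, applied to the dual effective problem, also proves uniform stability. No separate analysis of resolvents is required.
\end{enumerate}
We use no result of \cite{DFJ}, and all external facts are textbook ones.

Section \ref{s:setup} describes the problem, states the results and discusses earlier work. In Section \ref{s:reduction} we eliminate the resonators and prove the corrector estimate, taking the boundary layer estimate for granted. That estimate is proved in Section \ref{s:layer}. Section \ref{s:stability} establishes stability and then the convergence rates, and Section \ref{s:conclusion} comments on the scope of the method.

\section{Problem set-up and main results}\label{s:setup}

\subsection{Geometry and the scattering problem}

Let $d\ge2$ and $Y=(0,1)^d$. Let $D\Subset Y$ be a Lipschitz domain with connected boundary, so that $Y^*:=Y\setminus\overline D$ is a connected Lipschitz domain. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $\eps\in(0,1)$, put
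\[
J_\eps:=\{\mathbf m\in\Z^d:\eps(Y+\mathbf m)\subset\Omega\},\qquad
D_\eps:=\bigcup_{\mathbf m\in J_\eps}\eps(D+\mathbf m),\qquad
A_\eps:=\eps^2\one_{D_\eps}+\one_{\R^d\setminus D_\eps}.
\]
We call the cubes $\eps(Y+\mathbf m)$, $\mathbf m\in J_\eps$, the \emph{full cells}. Write $\cO_t:=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. A cell has diameter less than $d\eps$, so the full cells cover $\Omega\setminus\cO_{d\eps}$ up to a null set.

Fix $k>0$ and a solution $\uinc$ of $(\Delta+k^2)\uinc=0$ in $\R^d$. A function $u$ is \emph{outgoing} if $(\partial_{|x|}-\mathrm ik)u=O(|x|^{-(d+1)/2})$ at infinity. The total field $u_\eps\in H^1_{\rm loc}(\R^d)$ solves
\begin{equation}\label{eq:scat}
(\nabla\cdot A_\eps\nabla+k^2)u_\eps=0\quad\text{in }\R^d,\qquad u_\eps-\uinc\ \text{is outgoing}.
\end{equation}

\subsection{Cell problems and the homogenized scattering problem}

Functions on $Y$ are extended periodically, and $f^\eps(x):=f(x/\eps)$. Repeated indices are summed. We assume throughout that
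\begin{equation}\label{eq:nonres}
k^2\ \text{is not a Dirichlet eigenvalue of }-\Delta\text{ on }D .
\end{equation}
Then there is a unique $\Lambda\in H^1(Y)$ with $(\Delta+k^2)\Lambda=0$ in $D$ and $\Lambda=1$ in $Y^*$. It is real, and it is bounded by the global $L^\infty$ estimate for weak solutions \cite[Theorem 8.15]{GT}. The corrector $\chi=(\chi_1,\dots,\chi_d)\in H^1_{\rm per}(Y)^d$ has mean zero, is harmonic in $D$, and satisfies
\begin{equation}\label{eq:cell}
\int_{Y^*}(e_j+\nabla\chi_j)\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1_{\rm per}(Y).
\end{equation}
The effective parameters are
\[
\widehat A e_j:=\int_{Y^*}(e_j+\nabla\chi_j),\qquad \widehat\mu:=\int_Y\Lambda .
\]
The real number $\widehat\mu$ can have either sign or vanish. By \eqref{eq:cell}, $\widehat A$ is symmetric, and $\widehat A\theta\cdot\theta$ is the minimum of $\int_{Y^*}|\theta+\nabla\phi|^2$ over periodic $\phi$. For $\theta\neq0$ this minimum is positive, because $\theta\cdot y+\phi$ cannot be constant on the connected set $Y^*$. Taking $\phi=0$ gives an upper bound. Thus
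\begin{equation}\label{eq:order}
0<\widehat A\le(1-|D|)I .
\end{equation}
Define $(A_0,\mu_0,\Lambda_\eps)$ to be $(\widehat A,\widehat\mu,\Lambda^\eps)$ in $\Omega$ and $(I,1,1)$ outside $\Omega$, and let $L_0:=\nabla\cdot A_0\nabla$. The homogenized problem is
\begin{equation}\label{eq:hom}
(L_0+k^2\mu_0)u_0=0\quad\text{in }\R^d,\qquad u_0-\uinc\ \text{is outgoing}.
\end{equation}
Both \eqref{eq:scat} and \eqref{eq:hom} are uniquely solvable; see Lemma \ref{l:exist}.

\subsection{Main results}

Fix a nonnegative $\xi\in C_0^\infty(B_{1/2})$ with $\int\xi=1$, and let
\[
S_\eps g(x):=\int\xi(y)g(x-\eps y)\,dy .
\]
Let $\eta_\eps\in C_0^\infty(\Omega;[0,1])$ satisfy
\[
\supp\eta_\eps\subset\Omega\setminus\cO_{d\eps},\qquad
\eta_\eps=1\ \text{in }\Omega\setminus\cO_{(d+1)\eps},\qquad
|\nabla\eta_\eps|\le C_\eta/\eps .
\]
Fix $r$ with $\overline\Omega\subset B:=B_r$. Constants depend only on $d,k,r,D,\Omega$ and on the fixed choices of $\xi$ and $C_\eta$.

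\begin{theorem}[Du--Fu--Jing]\label{t:main}
Assume \eqref{eq:nonres}. For every $\eps\in(0,1)$, the solutions of \eqref{eq:scat} and \eqref{eq:hom} satisfy
\begin{align}
\|u_\eps-\Lambda_\eps u_0\|_{L^2(B)}&\le C\eps^{1/2}\|\uinc\|_{H^1(B)},\label{eq:L2}\\
\|u_\eps-u_0-\eps\chi^\eps\cdot\eta_\eps S_\eps(\nabla u_0)\|_{H^1(B\setminus\overline{D_\eps})}&\le C\eps^{1/2}\|\uinc\|_{H^1(B)}.\label{eq:H1}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{DFJ}, where $u_0$ is written $\widehat u_0$, the inclusion is of class $C^{1,\alpha}$, and the norm of $\uinc$ is taken on $B_{r+1}$. Our argument is the same in odd and even dimensions, and $\R^d\setminus\overline\Omega$ may be disconnected.
\end{remark}

\begin{remark}
The corrector vanishes outside $\Omega$, so \eqref{eq:H1} bounds the outgoing wave $u_\eps-u_0$ in $H^{1/2}(\partial B)$. The far-field pattern of an outgoing wave depends continuously on this trace, in every $C^n(S^{d-1})$. Hence the far-field patterns also converge at the rate $\eps^{1/2}$.
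\end{remark}

The first ingredient of the proof is a boundary layer estimate that involves only first derivatives. Set
\[
V:=H^1(B),\qquad [w]:=\|w\|_V+\|L_0w\|_{L^2(B)} .
\]

\begin{theorem}\label{t:layer}
There are $t_0,C>0$ such that, for all $w\in V$ with $L_0w\in L^2(B)$, all $0<t\le t_0$ and all $h\in\R^d$ with $|h|\le t$,
\[
\|\nabla w\|_{L^2(\cO_t)}+\|\nabla w(\cdot-h)-\nabla w\|_{L^2(\Omega)}\le Ct^{1/2}[w].
\]
\end{theorem}

The second ingredient is a stability estimate. Let $T:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ be the Dirichlet-to-Neumann map of the outgoing exterior problem for $\Delta+k^2$. For real bounded coefficients $A,\mu$, with $A$ symmetric, define on $V\times V$ the bounded form
\[
a[A,\mu](v,\phi):=\int_B\big(A\nabla v\cdot\nabla\phi-k^2\mu v\phi\big)-\langle Tv,\phi\rangle .
\]
All forms and pairings are \emph{bilinear}, and $\|\cdot\|_*$ is the norm of the dual space $V'$. We need three such forms:
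\[
a_\eps:=a[A_\eps,1],\qquad a_0:=a[A_0,\mu_0],\qquad b_\eps:=a[\one_{B\setminus D_\eps},\mu_0].
\]
In $b_\eps$ the resonators have become holes, and their effect is carried by $\mu_0$.

\begin{theorem}\label{t:stab}
There are $\eps_1,C>0$ such that, if $\eps\le\eps_1$ and $z\in V$ is harmonic in $D_\eps$, then
\[
\|z\|_V\le C\|b_\eps(z,\cdot)\|_* .
\]
\end{theorem}

\subsection{Relation to previous works}

The $\eps^2$ scaling goes back to the double-porosity model \cite{ADH,Allaire}. Its frequency-dependent limit was analyzed by Zhikov \cite{Zhikov} and, for scattering, by Bouchitt\'e and Felbacq \cite{BF}. Resolvent estimates in the whole space are proved in \cite{CC,CEK}. Solving first in the soft phase is a familiar idea in this literature, and \cite{CEK} implements it with Dirichlet-to-Neumann maps. Bonhomme, Duerinckx and Gloria \cite{BDG} obtained the rate $\eps^{1/2}$ for the coercive problem in a bounded domain, when the effective solution lies in $H^2\cap W^{1,\infty}$. The closest work is \cite{DFJ}. We take from it the statement of Theorem \ref{t:main}, the formulation on a ball, and the observation that the ordering \eqref{eq:order} is what makes Lipschitz interfaces tractable.

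Theorem \ref{t:layer} is proved by Savar\'e's version of the difference quotient method \cite{Savare}, which yields Besov regularity of order $3/2$ in Lipschitz domains and across Lipschitz interfaces with ordered coefficients. We also keep the term of favorable sign, since it gives the estimate on $\cO_t$ with no logarithmic loss. The computation may be viewed as a finite-difference analogue of the Rellich identities behind \cite{EFV,ES}. For bounded, non-degenerate coefficients, Senik \cite{Senik} derives error estimates across interfaces from Besov-type regularity and a uniform resolvent bound, both taken as hypotheses.

The proof of Theorem \ref{t:stab} adapts Schatz's duality argument for indefinite Galerkin problems \cite{Schatz}. Without high contrast, homogenization of scattering was studied in \cite{CGM,CS}; in \cite{CS} an error estimate is used to improve a stability bound obtained from a Morawetz identity. Flux correctors and smoothing are used here in the standard way \cite{JKO,ZP,Shen}, as is extension into the holes \cite{CSJP}.

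\section{Reduction to a perforated problem}\label{s:reduction}

\subsection{Preliminaries}

We recall the classical properties of $T$:
\begin{equation}\label{eq:T}
\langle Tv,\phi\rangle=\langle T\phi,v\rangle,\qquad
\operatorname{Re}\langle Tv,\bar v\rangle\le0,\qquad
\operatorname{Im}\langle Tv,\bar v\rangle>0\ \text{ unless }v|_{\partial B}=0 .
\end{equation}
Indeed, $T$ multiplies spherical harmonics of degree $n$ by $\psi'(r)/\psi(r)$, where $\psi(s)=s^{1-d/2}H^{(1)}_{n+d/2-1}(ks)$. The modulus $|\psi|$ decreases by Nicholson's formula \cite[\S13.73]{Watson}, and $\operatorname{Im}(\psi'\bar\psi)>0$ by the Wronskian relation. It follows that each form $a[A,\mu]$ is symmetric and satisfies G\aa rding's inequality
\begin{equation}\label{eq:garding}
\int_BA\nabla v\cdot\nabla\bar v\le|a[A,\mu](v,\bar v)|+k^2\|\mu\|_{L^\infty}\|v\|_{L^2(B)}^2 .
\end{equation}
By Green's formula, \eqref{eq:scat} and \eqref{eq:hom} are equivalent to
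\begin{equation}\label{eq:weak}
a_\eps(u_\eps,\cdot)=\ell,\qquad a_0(u_0,\cdot)=\ell,\qquad\text{where }\ell:=a[I,1](\uinc,\cdot).
\end{equation}
In particular, $\|\ell\|_*\le C\|\uinc\|_V$.

\begin{lemma}\label{l:basic}
Let $v\in V$ and $g\in L^2(\R^d)$, and let $f\in L^2(Y)$ be extended periodically. Then
\begin{align}
\|v\|_{L^2(\cO_t)}&\le Ct^{1/2}\|v\|_V\qquad\text{for all }t>0,\label{eq:strip}\\
\|f^\eps S_\eps g\|_{L^2(\R^d)}&\le C\|f\|_{L^2(Y)}\|g\|_{L^2(\R^d)},\label{eq:mult}\\
\|\nabla v\|_{L^2(B)}&\le C\|\nabla v\|_{L^2(B\setminus D_\eps)}\qquad\text{if $v$ is harmonic in }D_\eps.\label{eq:ext}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:strip}, use the one-dimensional embedding $H^1\subset L^\infty$ on the vertical segments of each Lipschitz chart; see \cite[Chapter 3]{Shen}. By Jensen's inequality and Fubini's theorem, the square of the left side of \eqref{eq:mult} is at most
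\[
\int|g(x)|^2\int\xi(y)|f(x/\eps+y)|^2\,dy\,dx\le\|\xi\|_{L^\infty}\|f\|_{L^2(Y)}^2\|g\|_{L^2(\R^d)}^2 .
\]
For \eqref{eq:ext}, rescale a full cell to $Y$ and subtract from $v$ its mean on $Y^*$. By the Sobolev extension theorem and Poincar\'e's inequality, $v|_{Y^*}$ has an extension to $Y$ with Dirichlet energy at most $C\|\nabla v\|_{L^2(Y^*)}^2$. The harmonic extension has the least energy. Scale back and sum over the cells.
\end{proof}

\subsection{Elimination of the resonators}

The next lemma shows that any extension of $u_\eps$ into the inclusions nearly solves the perforated problem.

\begin{lemma}\label{l:elim}
If $v\in V$ and $v=u_\eps$ in $B\setminus D_\eps$, then
\[
\|u_\eps-\Lambda_\eps v\|_{L^2(B)}+\|b_\eps(v,\cdot)-\ell\|_*\le C\eps^{1/2}\|v\|_V .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one cell.} Suppose that $\tilde u,\tilde v\in H^1(Y)$ agree in $Y^*$ and that $(\Delta+k^2)\tilde u=0$ in $D$. By \eqref{eq:nonres}, the operator $\Delta+k^2:H_0^1(D)\to H^{-1}(D)$ is invertible. Since $\tilde u-\tilde v\in H_0^1(D)$, we get
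\[
\|\tilde u\|_{H^1(Y)}\le C\|\tilde v\|_{H^1(Y)} .
\]
The pair $\tilde u-c\Lambda$, $\tilde v-c$ satisfies the same hypotheses for every constant $c$. With $c=\int_Y\tilde v$, Poincar\'e's inequality gives $\|\tilde u-c\Lambda\|_{L^2(Y)}\le C\|\nabla\tilde v\|_{L^2(Y)}$.

Let $Q$ be a full cell, and write $v_Q$ for the mean of $v$ on $Q$. Since $(\eps^2\Delta+k^2)u_\eps=0$ in $D_\eps$, rescaling these two bounds yields
\begin{equation}\label{eq:onecell}
\eps\|\nabla u_\eps\|_{L^2(Q)}\le C\|v\|_{H^1(Q)},\qquad
\|u_\eps-\Lambda^\eps v_Q\|_{L^2(Q)}\le C\eps\|\nabla v\|_{L^2(Q)} .
\end{equation}
Also $\|v-v_Q\|_{L^2(Q)}\le C\eps\|\nabla v\|_{L^2(Q)}$, and $\Lambda$ is bounded. Hence, for $\phi\in V$,
\begin{equation}\label{eq:onecell2}
\|u_\eps-\Lambda^\eps v\|_{L^2(Q)}\le C\eps\|v\|_{H^1(Q)},\qquad
\Big|\int_Q(u_\eps-\widehat\mu v)\phi\Big|\le C\eps\|v\|_{H^1(Q)}\|\phi\|_{H^1(Q)} .
\end{equation}
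For the second bound we have written
\[
u_\eps-\widehat\mu v=(u_\eps-\Lambda^\eps v_Q)+\widehat\mu(v_Q-v)+(\Lambda^\eps-\widehat\mu)v_Q .
\]
The last term has mean zero on $Q$, so in its contribution $\phi$ can be replaced by $\phi-\phi_Q$.

\emph{Step 2: summation.} Outside the full cells we have $u_\eps=v$. There, both $|u_\eps-\Lambda_\eps v|$ and $|u_\eps-\mu_0v|$ are at most $C\one_{\cO_{d\eps}}|v|$, whose $L^2$ norm is at most $C\eps^{1/2}\|v\|_V$ by \eqref{eq:strip}. Together with \eqref{eq:onecell2}, this proves the $L^2$ estimate. Finally, \eqref{eq:weak} gives
\[
\ell(\phi)-b_\eps(v,\phi)=\eps^2\int_{D_\eps}\nabla u_\eps\cdot\nabla\phi-k^2\int_B(u_\eps-\mu_0v)\phi .
\]
The first term is at most $C\eps\|v\|_V\|\phi\|_V$ in modulus, by \eqref{eq:onecell}. The second is at most $C\eps^{1/2}\|v\|_V\|\phi\|_V$, by \eqref{eq:onecell2} and the bound outside the full cells.
\end{proof}

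\subsection{The corrector estimate}

For $w\in V$, put $K_\eps w:=\eps\chi^\eps\cdot\eta_\eps S_\eps(\nabla w)$. This function is supported in $\Omega$.

\begin{lemma}\label{l:corr}
For all $\eps\in(0,1)$ and $w\in V$,
\begin{equation}\label{eq:Kbound}
\|K_\eps w\|_{L^2(B)}\le C\eps\|w\|_V,\qquad\|K_\eps w\|_V\le C\|w\|_V .
\end{equation}
If in addition $L_0w\in L^2(B)$ and $(d+2)\eps\le t_0$, then
\begin{equation}\label{eq:consist}
\|b_\eps(w+K_\eps w,\cdot)-a_0(w,\cdot)\|_*\le C\eps^{1/2}[w].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the smoothed gradient.} Let $F:=\one_\Omega\nabla w$ and $G:=\eta_\eps S_\eps F\in C_0^\infty(\Omega)^d$, so that $K_\eps w=\eps\chi_j^\eps G_j$. The errors will be measured by the function
\[
\omega:=\one_{\cO_{(d+2)\eps}}|F|+\one_{\Omega\setminus\cO_\eps}\int_{|s|<1}|F(\cdot-\eps s)-F|\,ds .
\]
We always have $\|\omega\|_{L^2}\le C\|w\|_V$. Under the additional hypotheses, Theorem \ref{t:layer} and Minkowski's inequality give $\|\omega\|_{L^2}\le C\eps^{1/2}[w]$. We claim that, pointwise,
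\begin{equation}\label{eq:pointwise}
|G|\le S_\eps|F|,\qquad|F-G|\le C\omega,\qquad\eps|\nabla G|\le CS_\eps\omega .
\end{equation}
The first bound is clear, and the second follows from $F-G=(1-\eta_\eps)F+\eta_\eps(F-S_\eps F)$. For the third, note that $|S_\eps F|\le S_\eps\omega$ wherever $\nabla\eta_\eps\neq0$. Moreover, since $\int\xi=1$ and $\int\partial_i\xi=0$,
\[
\eps\,\partial_iS_\eps F(x)=\int\xi(y)\int_{|s|<1}\partial_i\xi(y+s)\big(F(x-\eps y-\eps s)-F(x-\eps y)\big)\,ds\,dy .
\]
For $x\in\supp\eta_\eps$ the points $x-\eps y$ lie in $\Omega\setminus\cO_\eps$, so this is bounded by $CS_\eps\omega(x)$. The claim follows. By \eqref{eq:mult}, for every periodic $f$ we obtain
\begin{equation}\label{eq:G}
\|f^\eps G\|_{L^2}\le C\|f\|_{L^2(Y)}\|w\|_V,\qquad
\eps\|f^\eps\nabla G\|_{L^2}\le C\|f\|_{L^2(Y)}\|\omega\|_{L^2}.
\end{equation}
Since $\nabla K_\eps w=(\nabla\chi_j)^\eps G_j+\eps\chi_j^\eps\nabla G_j$, this proves \eqref{eq:Kbound}.

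\emph{Step 2: the flux.} The periodic vector fields $\sigma_j:=\one_{Y^*}(e_j+\nabla\chi_j)-\widehat Ae_j$ have mean zero, and they are divergence free by \eqref{eq:cell}. Let $f_j\in H^2_{\rm per}(Y)^d$ solve $\Delta f_j=\sigma_j$. Then $\nabla\cdot f_j$ is periodic and harmonic with mean zero, so it vanishes. Hence $\Psi_{lij}:=\partial_l(f_j)_i-\partial_i(f_j)_l$ is skew in $(l,i)$ and satisfies $\partial_l\Psi_{lij}=(\sigma_j)_i$. Integration by parts gives
\begin{equation}\label{eq:flux}
\int_\Omega G_j\,\sigma_j^\eps\cdot\nabla\phi=-\eps\int_\Omega\Psi_{lij}^\eps\,\partial_lG_j\,\partial_i\phi,
\end{equation}
first for smooth $\phi$ and then, by density, for $\phi\in V$.

Write $W:=w+K_\eps w$ and $\one_\eps:=\one_{B\setminus D_\eps}$. Then
\[
b_\eps(W,\phi)-a_0(w,\phi)=\int_\Omega(\one_\eps\nabla W-\widehat A\nabla w)\cdot\nabla\phi-k^2\widehat\mu\int_\Omega(K_\eps w)\phi .
\]
The last term is controlled by \eqref{eq:Kbound}. On $\supp G$ we have $\one_\eps=(\one_{Y^*})^\eps$ almost everywhere, so
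\[
\one_\eps\nabla W-\widehat A\nabla w=G_j\sigma_j^\eps+(\one_\eps I-\widehat A)(F-G)+\eps\one_\eps\chi_j^\eps\nabla G_j\qquad\text{in }\Omega .
\]
By \eqref{eq:pointwise}--\eqref{eq:flux}, each of these three terms contributes at most $C\|\omega\|_{L^2}\|\phi\|_V$. This proves \eqref{eq:consist}.
\end{proof}

\section{Boundary layer estimate by translation}\label{s:layer}

\begin{proof}[Proof of Theorem \ref{t:layer}]
Since $A_0$ is real, we may assume that $w$ is real and that $[w]=1$.

\emph{Step 1: localization.} Fix $x_0\in\overline\Omega$ and write $N_j:=B(x_0,j\rho)$. We can choose $\rho>0$ with $N_4\subset B$, and a vector $\nu\in\R^d$, so that for all small $t>0$,
\begin{equation}\label{eq:cone}
x\in\Omega\cap N_4\quad\Longrightarrow\quad\overline{B(x+t\nu,t)}\subset\Omega .
\end{equation}
If $x_0\in\Omega$, take $\nu=0$. If $x_0\in\partial\Omega$, then in suitable coordinates $\Omega$ is locally $\{x_d>\gamma(x')\}$ with $\gamma$ Lipschitz, and we take $\nu=(1+\operatorname{Lip}\gamma)e_d$. We also require $(|\nu|+1)t\le\rho$. Finitely many of the balls $N_1$ cover $\overline\Omega$. It therefore suffices to prove the estimate with $\cO_t\cap N_1$ and $N_1$ in place of $\cO_t$ and $\Omega$. Fix $\zeta\in C_0^\infty(N_3;[0,1])$ with $\zeta=1$ on $N_2$.

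\emph{Step 2: inward translations.} Let $|p-t\nu|\le t$, and let a subscript $p$ denote translation: $f_p:=f(\cdot-p)$. Put $g:=w_p-w$ and $q:=A_0\nabla w\cdot\nabla w$. Expanding $\nabla w_p=\nabla w+\nabla g$ gives the pointwise identity
\begin{equation}\label{eq:identity}
A_0\nabla g\cdot\nabla g+\big((A_0)_p-A_0\big)\nabla w_p\cdot\nabla w_p=q_p-q-2A_0\nabla w\cdot\nabla g\qquad\text{in }N_3 .
\end{equation}
Multiply by $\zeta$ and integrate. The right side contributes $O(t)$. Indeed, $|p|\le Ct$ and $\|g\|_{L^2(N_3)}\le|p|\,\|\nabla w\|_{L^2(N_4)}\le Ct$, so
\[
\int\zeta(q_p-q)=\int(\zeta_{-p}-\zeta)q=O(t),\qquad
\int\zeta A_0\nabla w\cdot\nabla g=-\int g\,\big(\zeta L_0w+A_0\nabla w\cdot\nabla\zeta\big)=O(t).
\]
For $x\in N_3$, \eqref{eq:cone} shows that $x-p\in\Omega$ implies $x\in\Omega$. Thus
\[
(A_0)_p-A_0=(I-\widehat A)\one_{\Gamma_p}\quad\text{in }N_3,\qquad\text{where }\Gamma_p:=\Omega\setminus(\Omega+p).
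\]
By \eqref{eq:order}, both $A_0$ and $I-\widehat A$ are positive definite. We conclude that
\begin{equation}\label{eq:inward}
\|\nabla w_p-\nabla w\|_{L^2(N_2)}+\|\nabla w_p\|_{L^2(\Gamma_p\cap N_2)}\le Ct^{1/2}.
\end{equation}

\emph{Step 3: conclusion.} If $x\in\cO_t\cap N_1$, then $x-t\nu\notin\Omega$, since otherwise \eqref{eq:cone} would give $\overline{B(x,t)}\subset\Omega$. So $\cO_t\cap N_1\subset\Gamma_{t\nu}$. By \eqref{eq:inward} with $p=t\nu$ and the triangle inequality,
\[
\|\nabla w\|_{L^2(\cO_t\cap N_1)}\le Ct^{1/2}.
\]
For $|h|\le t$, apply \eqref{eq:inward} with $p=t\nu+h$ and with $p=t\nu$. Since $N_1+t\nu\subset N_2$,
\[
\|\nabla w_h-\nabla w\|_{L^2(N_1)}\le\|\nabla w_{t\nu+h}-\nabla w_{t\nu}\|_{L^2(N_2)}\le Ct^{1/2}.\qedhere
\]
\end{proof}

\section{Uniform stability and convergence rates}\label{s:stability}

\subsection{Existence of solutions}

The following lemma is standard. Part (ii) serves only to cover the values of $\eps$ that are not small.

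\begin{lemma}\label{l:exist}
{\rm(i)} Let $E\Subset B$ be a Lipschitz open set. Suppose that $(A,\mu)=(I,1)$ outside $E$, and that in $E$ both coefficients are real constants, with $A$ symmetric and positive definite. Then $v\mapsto a[A,\mu](v,\cdot)$ is an isomorphism from $V$ onto $V'$. This applies in particular to $a_0$ and to each $a_\eps$.

{\rm(ii)} For each $\eps_0\in(0,1)$ there is $C(\eps_0)$ such that $\|v\|_V\le C(\eps_0)\|a_\eps(v,\cdot)\|_*$ for all $v\in V$ and $\eps\in[\eps_0,1)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:T}, the form is a compact perturbation of the coercive form $a[A,-1]$, so it suffices to prove injectivity. Let $a[A,\mu](v,\cdot)=0$. Testing with $\bar v$ and taking imaginary parts gives $v|_{\partial B}=0$, hence $Tv=0$. So $v$, extended by zero, solves $(\nabla\cdot A\nabla+k^2\mu)v=0$ in $\R^d$.

Let $Z\neq\emptyset$ be the largest open set on which $v=0$ almost everywhere, and let $x\in\overline Z$. Take a connected neighborhood $N$ of $x$ that $\partial E$ divides into at most two connected open pieces. On each piece $v$ solves an elliptic equation with constant coefficients, so it is real analytic. The set $Z$ meets one piece, and therefore $v$ vanishes on that piece. If there is a second piece, then $v$ solves the equation of the second piece in all of $N$, because the coefficients are irrelevant where $v$ vanishes. Then $v$ is analytic in $N$ and vanishes there. Thus $Z$ is closed, and $Z=\R^d$.

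(ii) Otherwise there are $\eps_n\in[\eps_0,1)$ and $v_n$ with $\|v_n\|_V=1$ and $\|a_{\eps_n}(v_n,\cdot)\|_*\to0$. Only finitely many sets $J_\eps$ occur for $\eps\ge\eps_0$. Along a subsequence, therefore, $J_{\eps_n}=J$ is constant, $\eps_n\to\eps_*\in[\eps_0,1]$, and $v_n\to v$ weakly in $V$ and strongly in $L^2(B)$. The coefficients $A_{\eps_n}$ converge boundedly and almost everywhere to the function $A_*$ that equals $\eps_*^2$ on $\bigcup_{\mathbf m\in J}\eps_*(D+\mathbf m)$ and $1$ elsewhere. Hence $a[A_*,1](v,\cdot)=0$, and $v=0$ by (i). Now \eqref{eq:garding} gives $\eps_0^2\|\nabla v_n\|_{L^2(B)}^2\to0$, which contradicts $\|v_n\|_V=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:stab}: stability by duality}

Let $(d+2)\eps\le t_0$, and put $\beta:=\|b_\eps(z,\cdot)\|_*$. By \eqref{eq:ext} and \eqref{eq:garding}, we have $\|z\|_V^2\le C\beta\|z\|_V+C\|z\|_{L^2(B)}^2$. Hence
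\begin{equation}\label{eq:schatz}
\|z\|_V\le C\beta+C\|z\|_{L^2(B)} .
\end{equation}
By Lemma \ref{l:exist}(i), there is $w\in V$ with $a_0(w,\phi)=\int_B\bar z\phi$ for all $\phi\in V$, and $\|w\|_V\le C\|z\|_{L^2(B)}$. Since $-L_0w=k^2\mu_0w+\bar z$ in $B$, we also have $[w]\le C\|z\|_{L^2(B)}$. Lemma \ref{l:corr} and the symmetry of $b_\eps$ now give
\[
\|z\|_{L^2(B)}^2=a_0(w,z)\le|b_\eps(z,w+K_\eps w)|+C\eps^{1/2}[w]\,\|z\|_V
\le C\big(\beta+\eps^{1/2}\|z\|_V\big)\|z\|_{L^2(B)} .
\]
Inserting this in \eqref{eq:schatz} yields $\|z\|_V\le C\beta+C\eps^{1/2}\|z\|_V$. For small $\eps$ the last term is absorbed. \qed

\subsection{Proof of Theorem \ref{t:main}: convergence rates}

By linearity we may assume that $\|\uinc\|_V\le1$. Then \eqref{eq:weak}, Lemma \ref{l:exist}(i) and the equation $L_0u_0=-k^2\mu_0u_0$ give $[u_0]\le C$. Set $U:=u_0+K_\eps u_0$, so that $\|U\|_V\le C$ by \eqref{eq:Kbound}.

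\emph{Step 1: small $\eps$.} Let $z\in V$ equal $u_\eps-U$ in $B\setminus D_\eps$ and be harmonic in $D_\eps$. Then $v:=U+z$ equals $u_\eps$ in $B\setminus D_\eps$. Since $a_0(u_0,\cdot)=\ell$,
\[
b_\eps(z,\cdot)=\big(b_\eps(v,\cdot)-\ell\big)-\big(b_\eps(U,\cdot)-a_0(u_0,\cdot)\big).
\]
For small $\eps$, Theorem \ref{t:stab} and Lemmas \ref{l:elim} and \ref{l:corr} therefore give
\[
\|z\|_V\le C\eps^{1/2}\big(\|v\|_V+[u_0]\big)\le C\eps^{1/2}\big(1+\|z\|_V\big).
\]
So there is $\eps_0\in(0,1)$ such that $\|z\|_V\le C\eps^{1/2}$ whenever $\eps<\eps_0$. Restricting $z$ to $B\setminus\overline{D_\eps}$ proves \eqref{eq:H1}. We also get $\|v\|_V\le C$, and
\[
u_\eps-\Lambda_\eps u_0=(u_\eps-\Lambda_\eps v)+\Lambda_\eps(z+K_\eps u_0).
\]
Thus \eqref{eq:L2} follows from Lemma \ref{l:elim}, \eqref{eq:Kbound} and the boundedness of $\Lambda$.

\emph{Step 2: the remaining $\eps$.} If $\eps\in[\eps_0,1)$, then $\|u_\eps\|_V\le C$ by Lemma \ref{l:exist}(ii). The left sides of \eqref{eq:L2} and \eqref{eq:H1} are then at most $C\le C\eps_0^{-1/2}\eps^{1/2}$. \qed

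\section{Concluding remark}\label{s:conclusion}

The argument keeps the three obstacles apart. For small $\eps$, the high contrast is dealt with entirely in Lemma \ref{l:elim}, the roughness of the effective solution in identity \eqref{eq:identity}, and the lack of coercivity in one duality step. In particular, the convergence of the scattered wave does not depend on any information about scattering resonances. The limiting distribution of those resonances, and the rate $O(\eps)$ for $C^{1,1}$ domains, are separate results of \cite{DFJ} that we have not treated. As in that paper, the constants are not explicit in $k$.

\end{document}
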